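\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\reg}{reg}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pPhi}{{}^p\Phi}

\title[Limits of Morse points via critical values]
{A critical value approach to limits of Morse points and vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Morsification, vanishing cycles, local Euler obstruction,
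Radon transform, Euclidean distance degree}

\begin{document}

\begin{abstract}
Let $X\subset\bC^N$ be an affine variety, $f$ a polynomial and $g$ a general
linear function. A theorem of Maxim, Rodriguez and Wang expresses the limit, as
$t\to0$, of the critical points of $f-tg$ on the smooth locus of $X$ through
the vanishing cycles of $f$. We give a short proof. Computing one Euler
characteristic in two ways yields the corresponding statement for critical
values, and differentiating it with respect to $g$ yields the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Nearest point problems on an algebraic variety $X$ lead to the critical points
of the squared distance $f$ from a data point \cite{DHOST}. For special data
these critical points may be degenerate or non-isolated. Adding a small generic
noise to the data changes $f$, up to a constant, into $f_t\coloneqq f-tg$ with
$g$ a general linear function, and one would like to know where the critical
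points of $f_t$ go when the noise is removed.

For $X=\bC^N$ and an isolated singularity of $f$ the answer is classical: the
number of critical points which converge to it is its Milnor number
\cite[Appendix]{Br}. The general case was settled by Maxim, Rodriguez and Wang
\cite{MRW}, and the purpose of this paper is to give a simpler proof of their
theorem. The following example shows the mechanism.

\begin{ex}\label{ex_parabola}
Let $X=\bC^2$, $f=(y-x^2)^2$ and $g=a_1x+a_2y$. Then $f_t$ has one critical
point. If its critical value is written as $tc$, then
\[
c=\frac{a_1^2}{4a_2}-\frac{ta_2^2}{4},
\qquad\text{and the point itself is}\qquad
-\nabla_a c=\Big(-\frac{a_1}{2a_2},\ \frac{a_1^2}{4a_2^2}+\frac{ta_2}{2}\Big).
\]
At $t=0$, the number $c$ is the critical value of $-g$ on the parabola $y=x^2$,
which carries the vanishing cycles of $f$. Taking gradients, we see that the
critical point of $f_t$ tends to the critical point of $g$ on the parabola.
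\end{ex}

To state the theorem, let $X\subset\bC^N$ be a closed subvariety with smooth
locus $X_{\reg}$ and conormal variety $T^*_X\bC^N$, and let $f$ be a polynomial
on $\bC^N$. The perverse vanishing cycle functors $\pPhi_{f-v}$, $v\in\bC$, act
on conic Lagrangian cycles (see Section~\ref{ss_cf}). Fix a finite
stratification $X=\bigsqcup_{i\in I}X_i$ by smooth irreducible locally closed
subvarieties, fine enough that
\begin{equation}\label{eq_ni}
\sum_{v\in\bC}\pPhi_{f-v}\big([T^*_X\bC^N]\big)
=\sum_{i\in I}n_i\,[T^*_{\overline{X_i}}\bC^N]
\end{equation}
for some integers $n_i$. Only finitely many $v$ contribute to the left side.

\begin{theorem}[{\cite[Theorem 1.3]{MRW}}]\label{thm_main}
For all $g$ in a dense Zariski open set of linear functions,
\begin{equation}\label{eq_main}
\lim_{t\to0}\Crit(f_t|_{X_{\reg}})=\sum_{i\in I}n_i\cdot\Crit(g|_{X_i}).
\end{equation}
\end{theorem}

\begin{remark}
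Both sides of \eqref{eq_main} are finite formal sums of points of $\bC^N$, and
critical points which escape to infinity are not counted. We do not need $X$ to
be irreducible or $f|_X$ to be nonconstant. The inequalities $n_i\ge0$, which
are an input in \cite{MRW}, will be a consequence (Corollary~\ref{cor_pos}).
\end{remark}

The proof in \cite{MRW} studies a lift of the polar curve to
$T^*\bC^N\times\bP^1$. It relies on Ginsburg's formulas for the characteristic
cycles of open direct images and of nearby cycles \cite{G}, and on Massey's
vanishing index theorem \cite[Theorem 2.10]{Ma1}, \cite[Theorem 1.2]{Ma2}. As
is noted in \cite{MRW}, one can also argue from Massey's theorem alone. That
theorem already computes the characteristic cycle of the vanishing cycles, and
is itself proved with polar curves and stratified Morse theory. Maxim and
Tib\u{a}r \cite{MT1,MT2} count the Morse points arriving at a given point by
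polar multiplicities. Fernandes, Kudomi and Takeuchi \cite{FKT} have recently
derived formulas of Ginsburg's type from a theory of relative characteristic
cycles.

We use none of these results, and we need no polar curves, Thom
$a_f$-stratifications, or limits of Lagrangian cycles. The topological input is
the textbook list (A)--(C) of Section~\ref{ss_cf}. We consider the Euler
characteristic of $X\cap\{f=t(g+c)\}$, weighted by the Euler obstruction, as a
function of $c\in\bC$. For $t\ne0$ it jumps at the critical values of $f_t/t$.
Its specialization to $t=0$ is computed by proper base change, and it jumps at
the critical values of $-g$ on the strata $X_i$, with weights $n_i$. This is
\eqref{eq_main} for critical values. As in Example~\ref{ex_parabola},
differentiation in $g$ turns values into points. It also shows that escaping
points cannot disturb the count, since a bounded holomorphic function has a
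locally bounded gradient.

The ingredients have a history. The family $f=ty$ is the deformation to the
normal cone underlying Verdier specialization \cite{Ve2}, and the compatibility
of specialization with conormal cycles goes back to Sabbah \cite{Sa}. Reading
conormal data from Euler characteristics of hyperplane sections is the method
of the topological Radon transform \cite{Bry,Er}; see \cite{Pa} for its use on
multiplicities of dual varieties. Recovering critical points as gradients of
critical values is the classical Legendre transform, which is also the
principle behind Fu's uniqueness theorem for normal cycles \cite{Fu,Ni}. Our
contribution is to combine these ideas into a direct proof of
Theorem~\ref{thm_main}.

\medskip

Section~\ref{sec_prelim} collects standard material on critical points,
constructible functions and general pencils. In Section~\ref{sec_spec} we
specialize the hypersurfaces $f=t(g+c)$. Theorem~\ref{thm_main} is proved in
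Section~\ref{sec_limit}, and Section~\ref{sec_app} contains an application and
two examples.

\section{Preliminaries}\label{sec_prelim}

For $a\in\bC^N$ we write $g_a(x)=a\cdot x=\sum a_ix_i$. The word \emph{general}
means ``in a dense Zariski open set''.

\subsection{Critical points and their limits}

Let $S\subset\bC^N$ be a smooth locally closed subvariety and $h$ a polynomial.
The variety
\[
W=\big\{(\xi,x)\in\bC^N\times S \bigm| x\in\Crit((h-g_\xi)|_S)\big\}
\]
is an affine bundle over $S$, and it is smooth of pure dimension $N$. In
particular, for general $\xi$, no critical point lies on a given nowhere dense
subvariety of $S$.

\begin{lemma}\label{lem_legendre}
Over a dense Zariski open subset of $\bC^N$, the projection $(\xi,x)\mapsto\xi$
is a finite unramified covering, possibly empty. If $x(\xi)$ is a holomorphic
local section, then its critical value $u(\xi)=h(x(\xi))-\xi\cdot x(\xi)$
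satisfies
\[
du=-x\cdot d\xi .
\]
\end{lemma}

\begin{proof}
The first assertion holds for every morphism between smooth complex varieties
of the same pure dimension. For the second, $du=(dh-\xi)(dx)-x\cdot d\xi$, and
the covector $dh-\xi$ vanishes on the tangent space of $S$ at $x$.
\end{proof}

For a fixed general $g$, the critical points of $f_t|_{X_{\reg}}$ are given by
finitely many Puiseux series in $t$. As $t\to0$, each of them converges or
tends to infinity. The left side of \eqref{eq_main} is the sum of the finite
limits, with repetitions; this agrees with the definition in \cite{MRW}.

\subsection{Constructible functions and vanishing cycles}\label{ss_cf}

References for this subsection are \cite[Chapter 4]{Di}, \cite{Sch} and
\cite{MS}. For a constructible function $\theta$ and a semi-algebraic set $K$,
put $\int_K\theta=\sum_{m\in\bZ}m\,\chi_c(K\cap\theta^{-1}(m))$. For a morphism
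$\pi$, the function $\pi_*\theta(y)=\int_{\pi^{-1}(y)}\theta$ is constructible,
and these integrals satisfy Fubini's theorem.

Let $\theta$ be a constructible function on a complex manifold, $h$ a
holomorphic function, and $x$ a point with $h(x)=0$. Let $B$ be the closed ball
of small radius $\epsilon$ around $x$; a product of such balls serves equally
well. By the local conic structure and the Milnor fibration, for
$|\eta|\ll\epsilon$ we have
\begin{equation}\label{eq_milnor}
\int_{B\cap\{h=\eta\}}\theta=
\begin{cases}
\theta(x), & \eta=0,\\
\Psi_h\theta(x), & \eta\ne0,
\end{cases}
\end{equation}
where the second line defines the \emph{nearby cycles} $\Psi_h\theta$. The
\emph{perverse vanishing cycles} are
$\pPhi_h\theta=\theta|_{\{h=0\}}-\Psi_h\theta$. Both are constructible
functions on $\{h=0\}$, which we extend by zero.

The characteristic cycle $CC$ is the isomorphism from constructible functions
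on $\bC^n$ to conic Lagrangian cycles given by
$CC(\Eu_Z)=(-1)^{\dim Z}[T^*_Z\bC^n]$ for irreducible $Z$, where $\Eu_Z$ is the
local Euler obstruction. The operators $\pPhi_{f-v}$ in \eqref{eq_ni} act on
cycles through this isomorphism. We use the following three facts. In the last
two, $\theta$ is constant on the strata of a Whitney stratification with
connected strata, and $S$ is the stratum through $x$.

\begin{itemize}
\item[(A)] If $\pi$ is proper, then
$\Psi_h(\pi_*\theta)=\pi_*(\Psi_{h\circ\pi}\theta)$, and likewise for $\pPhi$
\cite[Proposition 4.2.11]{Di}. If $\pi$ is a submersion, then
$\Psi_{h\circ\pi}(\theta\circ\pi)=(\Psi_h\theta)\circ\pi$, as is clear from
\eqref{eq_milnor}.
\item[(B)] If $x$ is not a critical point of $h|_S$, then
$\pPhi_{h-h(x)}\theta(x)=0$ \cite[Proposition 4.2.8]{Di}.
\item[(C)] Suppose that $x\in\bC^n$ is a \emph{stratified Morse point} of $h$:
it is a nondegenerate critical point of $h|_S$, and
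$dh_x\notin T^*_{\overline{S'}}\bC^n$ for all strata $S'\ne S$. Then
$\pPhi_{h-h(x)}\theta(x)$ is the coefficient of $[T^*_{\overline S}\bC^n]$ in
$CC(\theta)$. This is the usual Morse theoretic definition of $CC$; see
\cite[Section 4.3]{Di} and \cite[Section 5.0.3]{Sch}.
\end{itemize}

\subsection{General pencils of hyperplanes}

The next lemma is the Euler characteristic count for an affine Lefschetz
pencil. It is well known (compare \cite{STV,ST}), and we recall the argument.

\begin{lemma}\label{lem_pencil}
Let $CC(\theta)=\sum_k m_k[T^*_{\overline{S_k}}\bC^n]$, where the
$S_k\subset\bC^n$ are smooth, irreducible and locally closed. There is an
integer $e$ such that, for general linear $\ell$ and all $c\in\bC$,
\[
\int_{\{\ell=c\}}\theta
=e+\sum_k m_k\cdot\#\{x\in\Crit(\ell|_{S_k})\mid \ell(x)=c\}.
\]
\end{lemma}

\begin{proof}
Extend $\theta$ by zero to $\bP^n$. Choose a Whitney stratification of $\bP^n$
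adapted to $\theta$, to the $S_k$ and to the hyperplane at infinity $H_\infty$.
By Bertini--Sard and a dimension count, a general $\ell$ has the following
properties. Its critical points on the affine strata are stratified Morse
points; the critical points of $\ell|_{S_k}$ lie on the dense stratum of $S_k$;
and the axis $A=H_\infty\cap\{\ell=0\}$ is transverse in $H_\infty$ to the
strata at infinity.

Let $H_c\subset\bP^n$ be the closure of $\{\ell=c\}$, and let
\[
M=\{(z,c)\in\bP^n\times\bC\mid z\in H_c\}=\bC^n\sqcup(A\times\bC).
\]
The projection $\tau:M\to\bC$ is a proper extension of $\ell$. Each $H_c$ is
transverse to the strata along $A$, so $M$ inherits a Whitney stratification.
Its strata at infinity have the form $(S\cap A)\times\bC$, and $\tau$ has no
critical points on them. By (A), the value of $\tau_*\theta$ at $c$ minus its
generic value $e$ is $\int_{\tau^{-1}(c)}\pPhi_{\tau-c}\theta$. By (B) and (C),
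this is the sum in the statement. Finally, $e$ is the same for all general
$\ell$, since $\int_{\{\ell=c\}}\theta$ is a constructible function of
$(\ell,c)$.
\end{proof}

From now on, $\alpha=\sum_Z(-1)^{\dim Z}\Eu_Z$, where $Z$ runs over the
irreducible components of $X$. Thus $CC(\alpha)=[T^*_X\bC^N]$.

\begin{corollary}\label{cor_pencil}
There is an integer $e$ such that, for general $\xi\in\bC^N$ and all $u\in\bC$,
\begin{equation}\label{eq_pencil}
\int_{\{f-g_\xi=u\}}\alpha
=e+\#\{x\in\Crit((f-g_\xi)|_{X_{\reg}})\mid f(x)-\xi\cdot x=u\}.
\end{equation}
\end{corollary}

\begin{proof}
Embed $X$ in $\bC^{N+1}$ by $x\mapsto(x,f(x))$, which does not change Euler
obstructions. Up to a scalar, a general linear function on $\bC^{N+1}$ has the
form $y-\xi\cdot x$. Apply Lemma~\ref{lem_pencil}.
\end{proof}

\section{The specialization of a family of hypersurfaces}\label{sec_spec}

Define a constructible function of $(a,c,t)\in\bC^N\times\bC\times\bC$ by
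\[
b(a,c,t)=\int_{\{x\,\mid\, f(x)=t(a\cdot x+c)\}}\alpha .
\]
Its nearby cycles $\Psi_tb$ along the coordinate $t$ form a function of
$(a,c)$.

\begin{proposition}\label{prop_spec}
For every $a\in\bC^N$ there is an integer $e(a)$ such that, for all $c\in\bC$,
\[
\Psi_tb(a,c)=e(a)+\int_{\{x\,\mid\,a\cdot x+c=0\}}\pPhi_f\alpha .
\]
\end{proposition}

\begin{proof}
Let $\bP^{N+1}$ be the projective closure of $\bC^N\times\bC$, with homogeneous
coordinates $[x_0:x:y]$, and let $H_{a,c}$ be the hyperplane
$y=a\cdot x+cx_0$. Define $\gamma$ on $\bP^{N+1}\times\bC$ by
$\gamma(x,y,t)=\alpha(x)$ if $(x,y)$ is an affine point with $f(x)=ty$, and by
$\gamma=0$ otherwise. Then $b(a,c,t)=\int_{H_{a,c}}\gamma(\,\cdot\,,t)$.

The incidence variety $\{(z,a,c)\mid z\in H_{a,c}\}$ is proper over the space
of pairs $(a,c)$. Its projection to $\bP^{N+1}$ is a submersion: on it we have
$(x_0,x)\neq0$, so its equation can be solved locally for $c$ or for some
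$a_i$. Both parts of (A) therefore apply, and give
\begin{equation}\label{eq_radon}
\Psi_tb(a,c)=\int_{H_{a,c}}\Psi_t\gamma .
\end{equation}

We compute $\Psi_t\gamma$ at an affine point $(x,y)$. It is zero unless
$f(x)=0$. If $f(x)=0$, take a small closed ball $B$ around $x$, a small closed
disc $D$ around $y$, and then a very small $\eta\ne0$. Forgetting $y'$
identifies $\{(x',y')\in B\times D\mid f(x')=\eta y'\}$ with
$B\cap f^{-1}(\eta D)$. The disc $\eta D$ has Euler characteristic one, and it
contains $0$ exactly when $y=0$. Integrating \eqref{eq_milnor} over $\eta D$,
we obtain
\[
\Psi_t\gamma(x,y)=\Psi_f\alpha(x)+1_{\{y=0\}}\cdot\pPhi_f\alpha(x).
\]
The affine part of $H_{a,c}$ is the graph of $a\cdot x+c$, so \eqref{eq_radon}
becomes
\[
\Psi_tb(a,c)=\int_{\bC^N}\Psi_f\alpha
+\int_{\{a\cdot x+c=0\}}\pPhi_f\alpha
+\int_{H_{a,c}\cap\{x_0=0\}}\Psi_t\gamma .
\]
The first and the last term do not depend on $c$.
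\end{proof}

\section{The limit of Morse points}\label{sec_limit}

We first treat the fiber $\{f=0\}$. Let $I_0$ be the set of $i\in I$ with
$X_i\subset\{f=0\}$. The terms on the left of \eqref{eq_ni} lie over disjoint
fibers of $f$, so
\[
CC(\pPhi_f\alpha)=\sum_{i\in I_0}n_i[T^*_{\overline{X_i}}\bC^N].
\]

\subsection{The choice of $g$}\label{ss_choice}

Let $\Omega\subset\bC^N$ be a dense Zariski open set on which
\eqref{eq_pencil} holds and over which the critical points of
$(f-g_\xi)|_{X_{\reg}}$ form a finite unramified covering. The pairs $(\xi,u)$
such that $\xi\notin\Omega$, or $u$ is a critical value of
$(f-g_\xi)|_{X_{\reg}}$, form a set of dimension at most $N$. Choose a nonzero
polynomial $P(\xi,u)$ vanishing on this set, and let $r$ be its order of
vanishing at the origin. Then
\[
P_t(a,c)\coloneqq t^{-r}P(ta,tc)
\]
is a polynomial in $(a,c,t)$, and $P_0\ne0$.

Fix $g=g_{a_0}$, where $a_0$ is general in the following sense: the polynomial
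$P_0(a_0,\cdot\,)$ is not identically zero, and $a_0$ lies in the open sets
given by Lemma~\ref{lem_pencil} for $\theta=\pPhi_f\alpha$ and by
Lemma~\ref{lem_legendre} for $h=0$ and $S=X_i$, $i\in I_0$.

For $a$ in a small ball $U$ around $a_0$, we may then write
\begin{equation}\label{eq_w}
\sum_{i\in I_0}n_i\cdot\Crit(g_a|_{X_i})=\sum_l\nu_l\,[p_l(a)]
\end{equation}
with integers $\nu_l$ and holomorphic maps $p_l$. By Lemma~\ref{lem_legendre},
the functions $w_l(a)=-a\cdot p_l(a)$ satisfy $\nabla w_l=-p_l$. Choose $R$
larger than the moduli of the $w_l(a_0)$ and of the roots of
$P_0(a_0,\cdot\,)$. After shrinking $U$, we have $|w_l|<R$ on $U$, and there is
a disc $\Delta$ around $0$ such that
\begin{equation}\label{eq_circle}
P_t(a,c)\ne0\qquad\text{for } a\in U,\ t\in\Delta,\ |c|=R.
\end{equation}

\subsection{Branches of critical points}

By \eqref{eq_circle}, $ta\in\Omega$ for $a\in U$ and
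$t\in\Delta\setminus\{0\}$. The critical points of $(f-tg_a)|_{X_{\reg}}$ thus
form a finite covering of $U\times(\Delta\setminus\{0\})$, which becomes
trivial after a substitution $t=s^k$. Denote its sheets by $x_j(a,s)$, where
$s$ lies in a punctured disc, and write the critical values as
\begin{equation}\label{eq_c}
f(x_j)-t\,a\cdot x_j=t\,c_j(a,s).
\end{equation}
Lemma~\ref{lem_legendre} gives $d(tc_j)=-x_j\cdot d(ta)$, that is,
\begin{equation}\label{eq_grad}
\nabla_ac_j=-x_j,\qquad
\frac{\partial}{\partial s}(s^kc_j)=-ks^{k-1}\,a\cdot x_j .
\end{equation}
We also have $P_t(a,c_j)=0$. By \eqref{eq_circle} and connectedness, either
$|c_j|<R$ everywhere or $|c_j|>R$ everywhere. Let $J$ be the set of indices of
the first kind.

\begin{lemma}\label{lem_branch}
For $j\in J$, both $c_j$ and $x_j$ extend holomorphically across $s=0$, still
satisfying $|c_j|<R$ and $\nabla_ac_j=-x_j$. Moreover, $x_j(a_0,s)$ converges
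to a point of $\{f=0\}$ as $s\to0$ if and only if $j\in J$.
\end{lemma}

\begin{proof}
Let $j\in J$. The function $c_j$ extends by Riemann's extension theorem, and
$|c_j|<R$ persists by the maximum principle. Hence $x_j=-\nabla_ac_j$ extends,
and \eqref{eq_c} gives $f(x_j(a,0))=0$.

Conversely, suppose that $x_j(a_0,s)\to p$ with $f(p)=0$. Then
$s^kc_j(a_0,s)\to0$ by \eqref{eq_c}. Integrating the second identity in
\eqref{eq_grad} from $0$ to $s$ shows that $c_j(a_0,s)\to-a_0\cdot p$. This
limit is a root of $P_0(a_0,\cdot\,)$, so its modulus is less than $R$. Hence
$j\in J$.
\end{proof}

\subsection{From critical values to critical points}

\begin{theorem}\label{thm_local}
For $g$ as in Section~\ref{ss_choice}, the part of
$\lim_{t\to0}\Crit(f_t|_{X_{\reg}})$ which lies on $\{f=0\}$ equals
$\sum_{i\in I_0}n_i\cdot\Crit(g|_{X_i})$.
\end{theorem}

\begin{proof}
Let $a\in U$ and $|c|<R$. Taking $(\xi,u)=(ta,tc)$ in \eqref{eq_pencil}, we get
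\[
b(a,c,s^k)=e+\#\{j\in J\mid c_j(a,s)=c\}\qquad(s\ne0).
\]
The right side is a constant plus the indicator functions of the graphs of the
$c_j$, $j\in J$. By Lemma~\ref{lem_branch}, these graphs extend across $s=0$ as
manifolds on which $s$ is a submersion, so their nearby cycles are their
restrictions to $s=0$. The substitution $t=s^k$ does not change the slices in
\eqref{eq_milnor}. Therefore
\[
\Psi_tb(a,c)=e+\#\{j\in J\mid c_j(a,0)=c\}.
\]
On the other hand, Proposition~\ref{prop_spec} and Lemma~\ref{lem_pencil} give
\[
\Psi_tb(a,c)=e'(a)+\sum_{l\,:\,w_l(a)=c}\nu_l
\]
for some integer $e'(a)$. Taking $c$ general shows that $e'(a)=e$. All the
numbers $c_j(a,0)$, $j\in J$, and $w_l(a)$ have modulus less than $R$, so
\begin{equation}\label{eq_values}
\sum_{j\in J}[c_j(a,0)]=\sum_l\nu_l\,[w_l(a)]\qquad\text{for every } a\in U,
\end{equation}
as formal sums of complex numbers.

Finitely many distinct holomorphic functions on $U$ take pairwise distinct
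values at some point. Using \eqref{eq_values} at such a point, we find that
$\sum_{j\in J}[c_j(\cdot\,,0)]=\sum_l\nu_l[w_l]$ as formal sums of
\emph{functions} on $U$. Apply $-\nabla$ to each function and evaluate at
$a_0$:
\[
\sum_{j\in J}[x_j(a_0,0)]=\sum_l\nu_l\,[p_l(a_0)].
\]
By Lemma~\ref{lem_branch} and \eqref{eq_w}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Choose a Whitney stratification of $X$ adapted to $\alpha$, and let $V$ be the
finite set of critical values of $f$ on its strata. It does not depend on $g$.
By (B), $\pPhi_{f-v}\alpha=0$ for $v\notin V$, so the right side of
\eqref{eq_main} is supported on $f^{-1}(V)$. The same is true of the left side.
Indeed, if critical points of $f_t|_{X_{\reg}}$ converge to $p$, then $df_p$ is
a limit of covectors $df-t\,dg$ conormal to strata. By Whitney's condition (a),
it is conormal to the stratum through $p$, so $f(p)\in V$. It remains to apply
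Theorem~\ref{thm_local} to $f-v$ for each of the finitely many $v\in V$.
\end{proof}

\section{An application and examples}\label{sec_app}

\subsection{Positivity}

We recover the following consequence of Massey's theorem
\cite[Theorem 2.10]{Ma1}.

\begin{corollary}\label{cor_pos}
All the coefficients $n_i$ in \eqref{eq_ni} are nonnegative.
\end{corollary}

\begin{proof}
The strata are disjoint and the left side of \eqref{eq_main} is effective. So
$n_i\ge0$ whenever a general $g$ has a critical point on $X_i$. Now
\eqref{eq_ni} is equivalent to the identity
\[
\sum_v\pPhi_{f-v}\alpha=\sum_i(-1)^{\dim X_i}n_i\Eu_{\overline{X_i}}
\]
of functions on $X$, so the $n_i$ do not depend on the embedding of $X$.
Re-embed $X$ by all monomials of degree one and two. Up to constants, the
linear functions are now the polynomials of degree at most two in $x$. Pick
$z\in X_i$ and a quadratic form $q$ which is nondegenerate on $T_zX_i$. Then
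$q(x-z)$ has a nondegenerate critical point on $X_i$, and so does every nearby
polynomial of degree at most two. Some of these polynomials are general, so
$n_i\ge0$.
\end{proof}

\subsection{Bounded and unbounded branches}

In both examples $X=\bC^2$, so $\alpha=1$, and $g=a_1x+a_2y$.

\begin{ex}
Let $f=xy^2$. The two critical points of $f_t$ satisfy $y^2=ta_1$ and
$2xy=ta_2$, and $c_j=\mp a_2\sqrt{ta_1}$. Both branches belong to $J$. Since
$c_j(a,0)=0$ for all $a$, both converge to the origin. On the other side,
$\pPhi_f\alpha$ is supported on the line $L=\{y=0\}$, and equals $1$ at the
origin and $-1$ elsewhere on $L$. Its characteristic cycle is
$[T^*_L\bC^2]+2[T^*_0\bC^2]$, and $g$ has no critical point on $L$.
\end{ex}

\begin{ex}
Let $f=x+x^2y$, an example also discussed in \cite{MT2}. The two critical points
of $f_t$ satisfy $x^2=ta_2$ and $1+2xy=ta_1$, and they escape to infinity.
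Their critical values tend to $0$, but
$c_j=\pm(1-ta_1)\sqrt{a_2/t}$ is unbounded, so $J$ is empty. This agrees with
the fact that $f$ has no critical points, and hence no vanishing cycles.
\end{ex}

\end{document}
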